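\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Extreme values beyond the diagonal range]{Extreme values of $L$-functions on the 1-line beyond the diagonal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conjectures on extreme values of $L$-functions suppose that the characters modulo $Q$ take independent values at about $\log|Q|$ primes. Orthogonality shows this for only $\log|Q|/\log\log|Q|$ primes. We recover the missing factor for every modulus in $\F_p[x]$ whose degree lies between two fixed powers of $p$. We deduce that $L(1,\chi)$ takes extreme values in every direction, with the frequency given by the random model. We also bound the number of characters for which the Euler product cannot be cut at the conjectured length.
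\end{abstract}
\maketitle

\section{Introduction}

Littlewood \cite{L} showed on the Riemann hypothesis that $\zeta(1+it)$ is asymptotic to its Euler product over the primes up to $\log^2t$. The exponent $2$ should be replaceable by $1+o(1)$, and Heap \cite{H} deduced this from the expected bound for $S(t)$. Granville and Soundararajan \cite{GS} conjectured more precisely that
\begin{equation}\label{GS}
\max_{T\le t\le2T}|\zeta(1+it)|=e^\gamma(\log\log T+\log\log\log T+C_1+o(1)),
\end{equation}
and that the same holds for $\zeta(2)/|\zeta(1+it)|$. Behind these predictions is the belief that the numbers $p^{it}$ behave independently at about $\log T$ primes.

What can be proved is smaller by a factor $\log\log T$. Mean values are given by their diagonal terms when the product of the primes involved is below $T$, and this allows only about $\log T/\log\log T$ primes. The lost factor accounts for the second term in \eqref{GS}. For large values on long intervals one can avoid the issue by positivity, as Aistleitner, Mahatab and Munsch \cite{AMM} did. For small values the best result that we know of is
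\[
\max_{T\le t\le2T}\frac{\zeta(2)}{|\zeta(1+it)|}\ge e^\gamma(\log\log T+0.62727),
\]
due to Dong, Yang, Zhao and Zhou \cite{DYZZ}. They prove the same bound for the characters to every large prime modulus, and they reach the triple logarithm for almost all prime moduli. See Lamzouri \cite{Lam} for the underlying equidistribution problem.

We do not improve these results for $\zeta$, and we do not prove Littlewood's conjecture in any family. Our purpose is to remove the lost factor, with no average over the modulus, for polynomials in large characteristic.

From now on $p$ is a prime tending to infinity, a \emph{prime} $P$ is a monic irreducible in $\F_p[x]$, and $|f|=p^{\deg f}$. The modulus $Q$ has degree $d$, where
\begin{equation}\label{range}
p^{1/A}\le d\le p^A
\end{equation}
for a fixed integer $A$. We write $\E_\chi$ for the average over all characters modulo $Q$. In this setting the diagonal range consists of $O(d)$ primes, and $d\asymp\log|Q|/\log\log|Q|$, just as for the integers.

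\begin{thm}\label{indep}
For all positive integers $A,B$ there is $c>0$ such that the following holds for large $p$. Let $Q$ be any modulus satisfying \eqref{range}. Let $\cP$ be a set of at most $c\log|Q|$ primes, each of degree at most $A$ and coprime to $Q$. Then there is a subset $\cP'$, omitting a proportion at most $p^{-1/(8A)}$ of the members of $\cP$ of each degree, such that
\[
\E_\chi\prod_{P\in\cP'}\chi(P)^{b_P}=0
\]
whenever the integers $b_P\in[-B,B]$ are not all zero.
\end{thm}

So these values have exactly the moments of independent uniform random variables, up to degree $B$ in each variable. The range is optimal apart from the value of $c$, since by the pigeonhole principle the conclusion fails whenever $2^{|\cP'|}>|Q|$.

To apply this, let $\pi_l\sim p^l/l$ be the number of primes of degree $l$, and put
\[
\beta_l(\chi)=\frac1{\pi_l}\sum_{\deg P=l}\chi(P),\qquad H_m=\sum_{l=1}^m\frac1l .
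\]
For nonprincipal $\chi$, Weil's Riemann hypothesis gives $|\sum_{\deg f=l}\Lambda(f)\chi(f)|\le dp^{l/2}$, the sum being over monic $f$ (see \cite{R}). Hence $\beta_l(\chi)\ll_l dp^{-l/2}$ and
\begin{equation}\label{euler}
\log L(1,\chi)=\sum_{l\le2A}\frac{\beta_l(\chi)}l+O(p^{-1/2}).
\end{equation}
In the random model the large deviations of $\beta_l$ have the rate function
\[
I(u)=\sup_{\lambda\ge0}\big(\lambda u-\log I_0(\lambda)\big),\qquad I_0(\lambda)=\frac1{2\pi}\int_0^{2\pi}e^{\lambda\cos t}\,dt\qquad(0\le u<1).
\]

\begin{thm}\label{values}
Fix $m\ge1$. Let $Q$ be irreducible, satisfy \eqref{range}, and have $\pi_m=o(\log|Q|)$. Then every point of the disc $|w|\le H_m$ is within $o(1)$ of some value $\log L(1,\chi)$. Moreover, for fixed real $\theta$ and fixed $H_{m-1}<\tau<H_m$, the proportion of $\chi$ with $\Re(e^{-i\theta}\log L(1,\chi))>\tau$ is
\[
\exp\Big(-\pi_m\big(I(m(\tau-H_{m-1}))+o(1)\big)\Big).
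\]
\end{thm}

The diagonal terms give this only when $\pi_m=o(\log|Q|/\log\log|Q|)$. As an example, suppose that $d=o(p)$, so that $\log L(1,\chi)=\beta_1(\chi)+o(1)$. If also $p/\log p=o(d)$, then Theorem \ref{values} shows that the set of values of $\log L(1,\chi)$ converges to the closed unit disc. In particular $\min_\chi|L(1,\chi)|\to1/e$ along every such sequence of moduli.

Once $\pi_l$ is much larger than $\log|Q|$, the primes of degree $l$ should almost never contribute.

\begin{thm}\label{density}
Fix $l\ge1$ and $\varepsilon>0$. Let $Q$ be irreducible, satisfy \eqref{range}, and have $\log|Q|=o(\pi_l)$. Put $\vartheta=\min(1,\log d/\log p)$. Then
\[
\#\{\chi:|\beta_l(\chi)|\ge\varepsilon\}\le|Q|^{1-\vartheta/l+o(1)}.
\]
In particular, if $d=p^{1-o(1)}$ and $d=o(p/\log p)$, then $|L(1,\chi)-1|<\varepsilon$ for all but $|Q|^{o(1)}$ characters.
\end{thm}

In this last case the Riemann hypothesis gives no information on $\beta_1$, and the diagonal moments bound the number of exceptions only by $|Q|^{1-o(1)}$.

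All three theorems come from a bound for the number of smooth polynomials in a residue class.

\begin{prop}\label{main}
For each $0<\eta\le1$ there is $C\ge2$ with the following property. Let $Q\in\F_p[x]$ have degree $d$, and let $\Omega\subset\overline{\F}_p$ be a set of $n$ points, none a root of $Q$. Let $k,B,r$ be positive integers with $C\le r\le p$ and
\begin{equation}\label{hyp}
(1+\eta)\,k\log(1+n/k)+Ck\log2B\le d\log r.
\end{equation}
Let $\cF\subset\F_p[x]$ be a set of monic polynomials of degree $k$, all congruent modulo $Q$, whose roots lie in $\Omega$ and have multiplicity at most $B$. Then
\[
|\cF|\le\exp\big(O(r(1+k/p)\log pk)\big).
\]
\end{prop}

The case $k<d$ is trivial, and is the diagonal range. Voloch \cite{V} went beyond it by a constant factor using Mason's theorem. Here $k/d$ may be of order $\log r$.

To prove the proposition we treat $f$ and its first $r-1$ derivatives as independent variables. This idea is not ours. The weighted monomials are the jet differentials of Green and Griffiths \cite{GG}, and the gain of a harmonic sum appears in the work of Demailly \cite{D}. Closest to our argument is the recent use of such derivatives in the list decoding of Reed--Solomon codes, by Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} and by Jeronimo \cite{J}. Indeed, for $B=1$ the proposition is a statement about list decoding, as in Cheng and Wan \cite{CW}. Our applications require unbounded $k/d$, repeated roots, and the constant $1+\eta$ in \eqref{hyp}, so we give a self-contained proof by a determinant.

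\section{Proof of Theorems \ref{indep}, \ref{values} and \ref{density}}

Throughout this section $z=\min(p,d)$, so that $z\ge p^{1/A}$. If $r\le z$ and $k\ll d\log p$, then the bound in Proposition \ref{main} is at most
\begin{equation}\label{simple}
\exp\big(O(drz^{-1}\log^2p)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{indep}]
Call a nonzero integer vector $b\in[-B,B]^{\cP}$ a relation if $\prod P^{b_P}\equiv1\pmod Q$. By orthogonality, we need a set $\cP'$ which contains the support of no relation.

Let $\Omega$ consist of the roots of the primes in $\cP$, so that $n\le cAd\log p$. As $b$ runs over the relations, the polynomials $\prod P^{B+b_P}$ are distinct and congruent modulo $Q$. They have degree $k\le2Bn$ and multiplicities at most $2B$. Take $\eta=1$ and $r=\lfloor z^{1/2}\rfloor$. The left side of \eqref{hyp} is then $O_B(n)$, so \eqref{hyp} holds if $c$ is small. Summing \eqref{simple} over $k$, we find that there are at most $\exp(O(dz^{-1/2}\log^2p))$ relations.

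Two distinct polynomials of degree less than $d$ are incongruent. Hence each relation involves at least $d/(AB)$ primes. Now delete each prime independently with probability $z^{-1/4}$. The probability that some relation survives is at most
\[
\exp\big(O(dz^{-1/2}\log^2p)-dz^{-1/4}/(AB)\big)=o(1).
\]
By Markov's inequality, the probability that a proportion greater than $z^{-1/8}$ is deleted in some degree is at most $Az^{-1/8}$. So a suitable $\cP'$ exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
We may assume that $A\ge m$. Fix a small $\varepsilon>0$. We first dispose of the degrees $m<l\le2A$. Put $\kappa=\lfloor\min(d,p^{m+1/2})/(4A)\rfloor$. Since $l\kappa<d$, orthogonality gives $\E_\chi|\beta_l|^{2\kappa}\le(\kappa/\pi_l)^\kappa$. Thus $|\beta_l|>\varepsilon$ for a proportion at most $p^{-\kappa/3}$ of the characters. As $\kappa\log p/\pi_m\to\infty$, it follows from \eqref{euler} that
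\begin{equation}\label{short}
\log L(1,\chi)=\sum_{l\le m}\frac{\beta_l(\chi)}l+O(\varepsilon)
\end{equation}
outside a proportion $e^{-\omega\pi_m}$ of the characters, where $\omega\to\infty$. This proportion is negligible in what follows.

Let $\cP$ be the set of primes of degree at most $m$. Since $|\cP|=o(\log|Q|)$, Theorem \ref{indep} applies with any fixed $B$. Write $t_P=\arg\chi(P)-\theta$. For $0\le u<1$ let $\lambda(u)$ attain the supremum defining $I(u)$, and put
\[
\rho_u(t)=e^{\lambda(u)\cos t}/I_0(\lambda(u)).
\]
This is a probability density with respect to $dt/2\pi$. Under it, $e^{it}$ has mean $u$ and $\log\rho_u$ has mean $I(u)$.

For the upper bound, let $u=m(\tau-H_{m-1})$ and $\lambda=\lambda(u)$. Choose a trigonometric polynomial $g(t)\ge e^{\lambda\cos t}$ with mean at most $e^\varepsilon I_0(\lambda)$, and take $B\ge\deg g$. Then
\[
\E_\chi\prod_{P\in\cP',\ \deg P=m}g(t_P)\le(e^\varepsilon I_0(\lambda))^{\pi_m}.
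\]
Suppose that \eqref{short} holds and $\Re(e^{-i\theta}\log L(1,\chi))>\tau$. Then $\Re(e^{-i\theta}\beta_m)\ge u-O(\varepsilon)$, so the product is at least $\exp(\lambda\pi_m(u-O(\varepsilon)))$. The proportion of such $\chi$ is therefore at most $\exp(-\pi_m(I(u)-O(\varepsilon)))$.

For the lower bound, fix $u_1,\dots,u_m\in[0,1)$. We claim that
\begin{equation}\label{target}
|\beta_l(\chi)-u_le^{i\theta}|\le\varepsilon\qquad(1\le l\le m)
\end{equation}
for a proportion at least $\exp(-\pi_m(I(u_m)+\varepsilon))$ of the characters. Choose positive trigonometric polynomials $g_l$ of mean $1$, uniformly close to $\rho_{u_l}$. Choose also a real trigonometric polynomial $\psi$ uniformly close to $\log g_m$. Put
\[
R(\chi)=\prod_{P\in\cP'}g_{\deg P}(t_P),
\]
taking $B\ge\max_l\deg g_l+2\deg\psi+2$. Then $\E_\chi R=1$. Under the probability measure with density $R$, the variables $e^{it_P}$ and $\psi(t_P)$ have the same means and covariances as if the $t_P$ were independent with densities $g_{\deg P}$.

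Apply Chebyshev's inequality. If the approximations are close enough, then with probability $1-o(1)$ for this measure we have both \eqref{target} and
\[
\log R(\chi)\le\pi_m(I(u_m)+\varepsilon/2).
\]
Here we used that the primes of degree less than $m$ contribute $o(\pi_m)$ to $\log R$. Removing the weight $R$ proves the claim.

Now take $u_l$ close to $1$ for $l<m$, and $u_m$ slightly larger than $u$, so that $\sum u_l/l>\tau$. With \eqref{short} and the continuity of $I$, this gives the lower bound for the frequency. For $|w|<H_m$, the choice $u_l=|w|/H_m$ and $\theta=\arg w$ gives a value within $O(\varepsilon)$ of $w$. The first assertion follows by compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Write $\pi=\pi_l$ and fix a small $\eta>0$. Let $\kappa$ be the largest integer not exceeding $\pi/3$ for which $l\kappa\log(\pi/\kappa)\le(1-3\eta)d\log z$. Since $d\log z=o(\pi)$, we have $\kappa\to\infty$ and $\kappa=o(\pi)$. Consequently
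\[
l\kappa\log(\pi/\kappa)\sim(1-3\eta)d\log z,\qquad\kappa=o(\log|Q|).
\]
So \eqref{hyp} holds with $k=l\kappa$, $n=l\pi$, $B=1$ and $r=\lfloor z^{1-\eta}\rfloor$. By \eqref{simple}, a residue class contains at most $|Q|^{o(1)}$ products of $\kappa$ distinct primes of degree $l$.

Let $\kappa\le j\le\pi/2$, and choose $j$ distinct primes of degree $l$ at random, one at a time. Condition on the first $j-\kappa$ of them. The probability that the product of all $j$ lies in a given class is then at most $|Q|^{o(1)}(2\kappa/\pi)^\kappa$. Let $E_j(\chi)$ be the mean of $\chi$ over these products. By orthogonality,
\begin{equation}\label{moment}
\sum_\chi|E_j(\chi)|^2\le|Q|^{1+o(1)}(2\kappa/\pi)^\kappa=|Q|^{1-(1-3\eta)\vartheta/l+o(1)}.
\end{equation}

Suppose now that $|\beta_l(\chi)|\ge\varepsilon$. Fix $M\ge1$ with $\varepsilon M/2>2+\log M$. Choose a complex number $t$ of modulus $M\kappa/\pi=o(1)$ such that $t\beta_l(\chi)>0$. Then
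\[
\Big|\sum_j\binom\pi jE_j(\chi)t^j\Big|=\prod_{\deg P=l}|1+t\chi(P)|\ge e^{\varepsilon M\kappa/2}.
\]
The terms with $j<\kappa$ contribute at most $(eM)^\kappa$, and those with $j>\pi/2$ contribute $o(1)$. The remaining terms therefore contribute at least $1$. Since $\sum_j\binom\pi j|t|^j\le e^{M\kappa}$, some $j\in[\kappa,\pi/2]$ has
\[
|E_j(\chi)|\ge e^{-M\kappa}=|Q|^{-o(1)}.
\]
Sum \eqref{moment} over $j$ and let $\eta\to0$ to obtain the stated bound. The last assertion is the case $l=1$, because $\log L(1,\chi)=\beta_1(\chi)+o(1)$ when $d=o(p)$.
\end{proof}

\section{Proof of Proposition \ref{main}}

Let $D^j$ be the Hasse derivative, defined by $f(x+t)=\sum_jD^jf(x)t^j$, and put
\[
J(f)=(f,D^1f,\dots,D^{r-1}f).
\]
We first show that the members of $\cF$ satisfy a common differential equation, and then count its solutions.

\begin{lem}\label{det}
Under the hypotheses of Proposition \ref{main}, with $C$ large in terms of $\eta$, there is a nonzero $F\in\F_p(x)[Y_1,\dots,Y_r]$ of total degree at most $r^4$ such that $F(J(f))=0$ for all $f\in\cF$.
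\end{lem}

\begin{proof}
For $e=(e_1,\dots,e_r)$ write $|e|=\sum e_j$ and $w(e)=\sum je_j$. Put $W=r^4$ and
\[
\cS=\{e\in\mathbb Z_{\ge0}^r:w(e)\le W\},\qquad N=|\cS|.
\]
We begin with the distribution of $|e|$ and $w(e)$ on $\cS$. Set $W'=W+r^2$ and $L=W'/(r+1)$, so that $L\ge r^2$. Define
\[
a(e)=H_r-|e|/L,\qquad s(e)=(W'-w(e))/L.
\]

The union of the cubes $e+[0,1)^r$ with $e\in\cS$ lies between the real simplices $\{y\ge0:w(y)\le W\}$ and $\{y\ge0:w(y)\le W'\}$. The volumes of these simplices differ by a factor at most $2$, and $a$ and $s$ vary by at most $1$ on each cube.

Let $y$ be uniform on the larger simplex. Then $(s(y),y_1/L,2y_2/L,\dots,ry_r/L)$ has the law of $(r+1)Z/\sum Z_j$, where $Z=(Z_0,\dots,Z_r)$ has independent exponential entries of mean $1$. This vector is the conditional expectation of $Z$ given $Z/\sum Z_j$. Jensen's inequality therefore bounds the averages over $\cS$ as follows:
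\[
\E\,e^{\lambda s}\le\frac{2e^\lambda}{1-\lambda}\quad(0<\lambda<1),\qquad
\E\,e^{\lambda a}\le2e^{|\lambda|}\prod_{j\le r}\frac{e^{\lambda/j}}{1+\lambda/j}\quad(\lambda>-1).
\]
For $\lambda\ge1$ the last expression is at most $\exp(\lambda(4+\log\lambda))$. Taking $\lambda=1$ and $\lambda=-1/2$ shows that $\E a=O(1)$. Thus
\begin{equation}\label{mean}
E:=\sum_{e\in\cS}|e|=NL(H_r+O(1)).
\end{equation}

On a subset of $\cS$ of density $\nu$, the average of a real function $\phi$ is at most $\lambda^{-1}\log(\nu^{-1}\E e^{\lambda\phi})$, for any $\lambda>0$. Put $\delta=\eta/8$, and apply this with $\lambda=1/(1+\delta)$ for $s$ and $\lambda=v/\delta$ for $a$. For $1\le v\le B$, the averages $\bar s$ and $\bar a$ over any such subset satisfy
\begin{equation}\label{subset}
\bar s\le(1+\delta)\log\frac1\nu+O_\delta(1),\qquad v\max(\bar a,0)\le\delta\log\frac1\nu+O_\delta(v\log2B).
\end{equation}

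Suppose that the lemma is false. Then there are $f_1,\dots,f_N\in\cF$ for which
\[
\Delta=\det\big(J(f_i)^e\big)_{1\le i\le N,\ e\in\cS}
\]
is a nonzero polynomial. Clearly $\deg\Delta\le kE$. We shall find more zeros than this.

First consider the roots of $Q$. Write $f_i=f_1+Qh_i$. By the product rule, $J(f_i)^e$ equals $Q^{|e|}J(h_i)^e$ plus a linear combination of the $J(h_i)^{e'}$ with $w(e')<w(e)$. The coefficients of this combination are independent of $i$. Hence
\begin{equation}\label{atQ}
\Delta=Q^E\det\big(J(h_i)^e\big).
\end{equation}

Next let $\alpha\in\Omega$ and $t=x-\alpha$. If $f=t^vg$, then
\[
t^{j}D^{j}f=t^v\sum_{l=0}^j\binom v{j-l}t^{l}D^{l}g.
\]
Writing $u(e)=w(e)-|e|$, we deduce that for $e\in\cS$
\[
t^{u(e)}J(f)^e=\sum_{e'\in\cS}t^{v|e'|+u(e')}J(g)^{e'}\,c_v(e',e),
\]
where the constants $c_v(e',e)$ do not depend on $g$.

Let $v_i=\ord_\alpha f_i$. Multiply column $e$ of the determinant by $t^{u(e)}$, insert this formula, and expand by linearity in the rows. Each term assigns some $e^{(i)}\in\cS$ to row $i$, and it vanishes if two rows have the same pair $(v_i,e^{(i)})$. So there is an assignment, injective on each class $\{i:v_i=v\}$, for which
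\[
\ord_\alpha\Delta\ge\sum_i\big(v_i|e^{(i)}|+u(e^{(i)})\big)-\sum_{e\in\cS}u(e).
\]

Let $\mathcal C$ be the set of $e\in\cS$ not assigned to a row with $v_i=0$. Its size is the number of rows with $v_i\ge1$. We cancel the rows with $v_i=0$, and substitute $u(e)=W'-Ls(e)-|e|$ and $|e|=L(H_r-a(e))$. Since $s\ge0$ on $\mathcal C$, this gives
\[
\frac{\ord_\alpha\Delta}L\ge H_r\sum_iv_i-\sum_{i:\,v_i\ge1}\big((v_i-1)a(e^{(i)})+s(e^{(i)})\big)-\sum_{e\in\mathcal C}a(e).
\]
Let $\nu_{\alpha,v}$ be the proportion of rows with $v_i=v$. Apply \eqref{subset} to the monomials assigned to each class with $v\ge1$. Apply it also to $\mathcal C$, whose density is at least each of these $\nu_{\alpha,v}$. We obtain
\begin{equation}\label{local}
\frac{\ord_\alpha\Delta}{NL}\ge\sum_{v\ge1}\nu_{\alpha,v}\Big(vH_r-(1+3\delta)\log\frac1{\nu_{\alpha,v}}-O_\delta(v\log2B)\Big).
\end{equation}

Every $f_i$ has $k$ roots in $\Omega$, counted with multiplicity, so $\sum_{\alpha,v}v\nu_{\alpha,v}=k$. Also $\nu\log(1/\nu)\le\nu\log(1/y)+y$ for all $y>0$. Taking $y=2^{-v}k/(n+k)$ gives
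\[
\sum_{\alpha\in\Omega}\sum_{v\ge1}\nu_{\alpha,v}\log\frac1{\nu_{\alpha,v}}\le k\log(1+n/k)+2k.
\]
Now sum \eqref{local} over $\Omega$ and add the $dE$ zeros from \eqref{atQ}. This yields
\[
kE\ge dE+NL\big(kH_r-(1+3\delta)k\log(1+n/k)-O_\delta(k\log2B)\big).
\]
By \eqref{mean} the terms $kH_r$ cancel, leaving
\[
d(H_r-O(1))\le(1+3\delta)k\log(1+n/k)+O_\delta(k\log2B).
\]
Since $H_r\ge\log r$ and $r\ge C$, this contradicts \eqref{hyp} when $C$ is large.
\end{proof}

We count the solutions by expanding them in power series, following an idea of Kopparty \cite{K}.

\begin{lem}\label{count}
Let $2\le r\le p$, and let $F\in\F_p(x)[Y_1,\dots,Y_r]$ be nonzero, of total degree at most $W=r^4$. The number of $f\in\F_p[x]$ of degree at most $k$ with $F(J(f))=0$ is at most $\exp(O(r(1+k/p)\log pk))$.
\end{lem}

\begin{proof}
We write $G[f]$ for $G(J(f))$. We first find an equation of small degree in $x$. Put $M=2rW$. The polynomials in $Y$ of degree at most $M$ form a space of dimension $N_1=\binom{M+r}r$ over $\F_p(x)$. The multiples of $F$ in this space have dimension at least $(1-W/M)^rN_1\ge N_1/2$. So the linear conditions $G[f]=0$, as $f$ runs over all solutions, follow from at most $N_1/2$ of them.

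Let the coefficients of $G$ be polynomials of degree at most $kM$. Over $\F_p$ we then have $N_1(kM+1)$ unknowns and at most $N_1(2kM+1)/2$ equations. Hence there is a nonzero $G_0\in\F_p[x,Y]$, with $\deg_xG_0\le kM$ and $\deg_YG_0\le M$, which vanishes on every solution.

As long as $G_i$ involves $Y$, define $G_{i+1}$ as follows. If some $\partial G_i/\partial Y_j$ is nonzero, let $G_{i+1}$ be one such derivative. Otherwise write $G_i=\sum_{0\le a<p}x^aU_a^p$ with $U_a\in\F_p[x,Y]$, and let $G_{i+1}$ be a nonzero $U_a$. In the second case $G_i[f]=0$ implies $G_{i+1}[f]=0$. After at most $M$ steps we reach a nonzero polynomial in $x$ alone.

It follows that for each solution $f$ there is an $i$ such that $G_i[f]=0$ and some $(\partial G_i/\partial Y_j)[f]$ is nonzero. Take the largest such $j$. The polynomial $(\partial G_i/\partial Y_j)[f]$ has degree at most $2kM$. Fix an extension $K$ of $\F_p$ with $2kM<|K|\le2kMp$, and choose $\xi\in K$ at which this polynomial does not vanish. We call $(i,j,\xi)$ the type of $f$.

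Let $f\ne g$ be solutions of the same type, and put $\mu=\ord_\xi(g-f)$. We claim that $\mu$ lies in the set
\[
\mathcal I=\{0\le\mu\le k:\ \mu\le2r\ \text{ or }\ (\mu\bmod p)<r\}.
\]
Suppose not. Then $\binom\mu{j-1}\not\equiv0\pmod p$. By Taylor's formula,
\[
0=G_i[g]-G_i[f]=\sum_{l\le j}\frac{\partial G_i}{\partial Y_l}[f]\,D^{l-1}(g-f)+R,
\]
where $\ord_\xi R\ge2(\mu-r+1)>\mu$. The term with $l=j$ has order exactly $\mu-j+1$ at $\xi$, and every other term has larger order. This contradiction proves the claim.

A solution is therefore determined by its type and its Taylor coefficients at $\xi$ with index in $\mathcal I$. So there are at most $Mr|K|^{1+|\mathcal I|}$ solutions. Finally, $|\mathcal I|\ll r(1+k/p)$ and $\log|K|\ll\log pk$.
\end{proof}

Proposition \ref{main} follows from Lemmas \ref{det} and \ref{count}. The size of $p$ matters only in Lemma \ref{count}, whose bound is too weak to be useful when $p$ is fixed. To treat $\zeta$ itself in this way one would need a derivative on the integers satisfying an analogue of \eqref{atQ}, and we do not know of one.

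\end{document}
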